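\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\title{A Short Proof of Rawson's Theorem on Cyclic Cubic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rawson characterised the curves of genus at least 5 with infinitely many cyclic cubic points, in terms of degree 3 morphisms and their discriminant curves. We give a short proof. Beyond the theorems of Faltings, it rests on a single count: if a cubic point lies on two divisors of a family in which cubic points are dense, then Galois conjugation produces six independent sections of a line bundle of degree 9, which forces the genus to be at most 4.
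\end{abstract}

\maketitle

\section{Introduction}
Fix a number field $K$, and a smooth, projective, geometrically integral curve $X / K$ of genus $g \geq 2$. A point $P \in X(\bar{K})$ is \emph{cubic} if $[K(P) : K] = 3$, and \emph{cyclic cubic} if this extension is also Galois. We call the sum of the three conjugates of such a point a \emph{(cyclic) cubic divisor}. The fibres of a degree 3 morphism are a natural place to find cubic divisors, and a discriminant decides which of them are cyclic.

\begin{example}
Take $X / \mathbb{Q}$ with affine equation
$$y^3 = (3x^7 + 1)(3y + 2).$$
As a cubic in $y$, this has discriminant $18^2 x^7 (3x^7 + 1)^2$. The map $x : X \to \mathbb{P}^1$ is totally ramified over the roots of $3x^7 + 1$ and simply ramified over $0$ and $\infty$, so $g = 6$. The map is not Galois, but its fibre over $x = u^2$ has square discriminant for every $u \in \mathbb{Q}$. Since $X(\mathbb{Q})$ is finite, all but finitely many of these fibres are cyclic cubic divisors.
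\end{example}

Building on work of Derickx and Najman \cite{DerNaj}, Rawson gave an example of this type and proved that such examples account for everything once $g \geq 5$ \cite[Theorems 1.1 and 4.1]{Raw}. The discriminant curve $Y_{\Delta(f)}$ in the statement is recalled in Definition~\ref{discrim}.

\begin{theorem}[Rawson]
\label{main}
For $g \geq 5$, the following are equivalent.
\begin{enumerate}
 \item The set of cyclic cubic points of $X$ is infinite.
 \item There is a degree 3 morphism $f : X \to Y$ over $K$ for which each of $Y$ and $Y_{\Delta(f)}$ is $\mathbb{P}^1$ or an elliptic curve of positive rank.
\end{enumerate}
Furthermore, with finitely many exceptions, the cyclic cubic divisors of $X$ are fibres of finitely many morphisms as in (2).
\end{theorem}

Our aim is a simpler proof of this theorem. The difficulty lies in the next statement, which makes no reference to cyclicity.

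\begin{theorem}
\label{fibres}
For $g \geq 5$, there are finitely many degree 3 morphisms $f_i : X \to Y_i$ over $K$, with each $Y_i(K)$ infinite, such that all but finitely many cubic divisors of $X$ are fibres of some $f_i$.
\end{theorem}

Results of this kind go back to Abramovich and Harris \cite{AbrHar}; see \cite{DebFah, KadVog} for corrections to that paper. Kadets and Vogt \cite[Theorem 1.2]{KadVog} produce a degree 3 morphism when $g \geq 5$ and 3 is the least degree in which $X$ has infinitely many points. The existence of a morphism is not enough for Theorem~\ref{main}, as the given points have to lie in its fibres, and Rawson adapts their method to obtain this \cite[Section 3]{Raw}. He treats pencils first, and then studies a general divisor $D$ on a translate of an abelian variety, in cases according to base points and to $\dim |2D|$. The main case uses a finiteness theorem of Kani \cite{Kani} to show that $|2D|$ is birational, the fact that another divisor of the family then meets $D$ in at most one point \cite[Lemma 4.5]{KadVog}, and a projection argument in $|3D|$. Abelian surfaces are excluded separately, by means of their Kummer surfaces.

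None of these steps is needed below. We take $D$ to be a cubic divisor, rather than a general one. If a second divisor of the family meets $D$, then so do its Galois conjugates, and these already give too many sections. It does not matter whether the intersection has one point or two, which is why birationality can be dispensed with. We also take our families in $\Sym^3 X$ and not in the Jacobian. The dimension of their image in the Jacobian plays no role, so pencils, elliptic curves and larger abelian varieties are handled at once.

The framework is inherited from the papers above. Applying Faltings' theorem to the image of a symmetric power goes back to \cite{HarSil, AbrHar}. Using the group law to construct members of linear systems, and counting the conditions that $D$ imposes on them, is the method of \cite{AbrHar, KadVog}. Clifford's theorem is applied in degree 9 in \cite[Proposition 3.2]{Raw}, and a morphism is read off from an incidence correspondence in \cite[Lemma 2.2]{KadVog}.

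\subsection{Outline}
Section~\ref{sec:maps} determines when a given morphism has infinitely many cyclic cubic fibres. Section~\ref{sec:families} contains the new argument, and Section~\ref{sec:genus5} deduces Theorems~\ref{fibres} and \ref{main}. Section~\ref{sec:higher}, which is not needed for these, notes that the same count works in higher degree.

\subsection{Conventions}
Points and divisors are taken over $\bar{K}$ unless stated otherwise, and set-theoretic language applied to effective divisors refers to their supports. The letter $Y$ denotes a smooth, projective, geometrically integral curve over $K$, and $J$ is the Jacobian of $X$. Apart from basic algebraic geometry, we use the following results, all of which are also used in \cite{Raw}.
\begin{itemize}
 \item \emph{Mordell's conjecture} \cite{Fal83}, with the Mordell--Weil theorem. A smooth, projective, connected curve over $K$ has infinitely many $K$-points if and only if it is $\mathbb{P}^1$ or an elliptic curve of positive rank.
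 \item \emph{Faltings' theorem} \cite{Fal94}. A geometrically irreducible closed subvariety of an abelian variety over $K$ in which the $K$-points are Zariski dense is a translate of an abelian subvariety.
 \item \emph{Clifford's theorem and Riemann--Roch} \cite[IV.5.4 and IV.1.3]{Har}. An effective divisor $H$ on $X$ satisfies
 \begin{equation}
 \label{clifford}
 h^0(H) \leq \max \left( \tfrac{1}{2} \deg H + 1, \ \deg H + 1 - g \right).
 \end{equation}
 The first bound holds if $H$ is special, and the second if it is not.
\end{itemize}

\section{Maps of degree 3}
\label{sec:maps}
This section recalls Definition 2.1 and Theorem 2.1 of \cite{Raw}. The argument is essentially the one given there, and is included for completeness.

\begin{defn}
\label{discrim}
For a degree 3 morphism $f : X \to Y$ over $K$, let $\Delta \in K(Y)^\times$ be the discriminant of $K(X) / K(Y)$, defined up to squares. The \emph{discriminant curve} $Y_{\Delta(f)}$ is the smooth, projective, connected curve over $K$ with function field $K(Y)(\sqrt{\Delta})$.
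\end{defn}

\begin{proposition}
\label{cyclicfibres}
A degree 3 morphism $f : X \to Y$ over $K$ has infinitely many cyclic cubic divisors among its fibres if and only if $Y_{\Delta(f)}(K)$ is infinite.
\end{proposition}
\begin{proof}
Write $K(X) = K(Y)[t] / (m)$ with $m$ a monic cubic, and take $\Delta$ to be the discriminant of $m$. Choose a non-empty affine open $W \subset Y$ on which the coefficients of $m$ are regular and $\Delta$ is invertible, and which avoids the finite set $f(X(K))$. The algebra $\mathcal{O}(W)[t] / (m)$ is finite \'etale over $\mathcal{O}(W)$, so it is the coordinate ring of $f^{-1}(W)$.

A fibre which is a cubic divisor lies over a $K$-point. For $y \in W(K)$, the fibre is $\Spec K[t] / (m_y)$, where $m_y$ is the specialisation of $m$. It has no $K$-point, so $m_y$ is irreducible. The fibre is therefore cyclic cubic exactly when $\Delta(y)$ is a square in $K$, that is, when $y$ lifts to $Y_{\Delta(f)}(K)$. The result follows, since $Y \setminus W$ and the fibres of $Y_{\Delta(f)} \to Y$ are finite.
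\end{proof}

\section{Families of cubic divisors}
\label{sec:families}
Cubic divisors are $K$-points of $\Sym^3 X$. As they are Galois orbits, any two distinct ones are disjoint. We study them in the following families.

\begin{defn}
A \emph{cubic family} is an irreducible closed subvariety $Z \subset (\Sym^3 X)_{\bar{K}}$ of positive dimension in which the cubic divisors are Zariski dense.
\end{defn}

A cubic family is the closure of a set of $K$-points, so it is stable under $\Gal(\bar{K} / K)$ and defined over $K$. Faltings' theorem allows us to exchange members of $Z$ within a linear equivalence class.

\begin{lemma}
\label{exchange}
Let $Z$ be a cubic family, $D \in Z$ a cubic divisor and $T \subset Z$ a finite set. There exists $F \in Z$ such that, for all $E, E' \in T$,
$$F + 2D \sim E + E' + G$$
for some $G \in Z$, depending on $E$ and $E'$, which is disjoint from $D$.
\end{lemma}
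\begin{proof}
Define $\alpha : Z \to J$ by $\alpha(E) = [E - D]$. Its image $A$ is closed and irreducible, has dense $K$-points and contains $0$. By Faltings' theorem, $A$ is an abelian subvariety, possibly zero.

The members of $Z$ disjoint from $D$ form an open set, which is non-empty because it contains the other cubic divisors of $Z$. Its image under $\alpha$ is constructible and dense in $A$, so contains a dense open subset $U$ of $A$. The finitely many dense open sets $U + \alpha(E) + \alpha(E')$, for $E, E' \in T$, have a common point $\alpha(F)$. For each pair we then have $\alpha(F) = \alpha(E) + \alpha(E') + \alpha(G)$ with $G$ disjoint from $D$, which is the required equivalence.
\end{proof}

For a divisor $H$, let $V(H) \subset \bar{K}^3$ be the space obtained by evaluating the global sections of $\mathcal{O}_X(H)$ at the three points of $D$, using any trivialisations. The kernel of evaluation consists of the sections vanishing on $D$, so
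$$h^0(H) = h^0(H - D) + \dim V(H).$$
Each member of $|H|$ gives a vector in $V(H)$ which vanishes at exactly those points of $D$ that the member contains. We can now make the main count.

\begin{proposition}
\label{disjoint}
Suppose $g \geq 5$. A cubic divisor $D$ in a cubic family $Z$ is disjoint from every other member of $Z$.
\end{proposition}
\begin{proof}
Suppose that $D_1 \in Z$ meets $D$ and $D_1 \neq D$. Then $D_1$ contains exactly one or exactly two of the three points of $D$. Galois acts transitively on these points, so some $\sigma \in \Gal(\bar{K} / K)$ acts on them as a 3-cycle. The divisors $D_2 = \sigma D_1$ and $D_3 = \sigma^2 D_1$ lie in $Z$, and the sets $D_i \cap D$ are either the three single points or the three pairs of points of $D$. Take $F$ as in Lemma~\ref{exchange}, with $T = \{D, D_1, D_2, D_3\}$.

Choosing $(E, E') = (D, D_i)$ shows that $|F + D|$ has a member meeting $D$ exactly in $D_i \cap D$. For $i = 1, 2$, these give non-zero vectors with different sets of zeros. Hence $\dim V(F + D) \geq 2$.

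Choosing $(E, E') = (D_i, D_j)$ shows that $|F + 2D|$ has a member meeting $D$ exactly in $(D_i \cup D_j) \cap D$. Every pair of points of $D$ has this form, with $i \neq j$ if the $D_i \cap D$ are single points and with $i = j$ otherwise. Hence $V(F + 2D)$ contains all three coordinate vectors.

As $F$ is effective, we obtain
$$h^0(F + 2D) = h^0(F) + \dim V(F + D) + \dim V(F + 2D) \geq 1 + 2 + 3 = 6.$$
But $F + 2D$ has degree 9, so \eqref{clifford} gives $h^0(F + 2D) \leq \max(\frac{11}{2}, 10 - g) < 6$.
\end{proof}

It follows that sending a point to the divisor containing it defines a morphism.

\begin{proposition}
\label{morphism}
Suppose $g \geq 5$, and let $Z$ be a cubic family. There is a degree 3 morphism $f : X \to Y$ over $K$, with $Y(K)$ infinite, such that all but finitely many cubic divisors in $Z$ are fibres of $f$.
\end{proposition}
\begin{proof}
The closed set $\{(P, E) \in X \times Z : P \in E\}$ has infinite image in $X$, so one of its irreducible components over $\bar{K}$, say $\Gamma$, maps onto $X$. If $P$ lies in a cubic divisor $D \in Z$, then by Proposition~\ref{disjoint} the fibre of $\Gamma$ over $P$ is the single point $(P, D)$. Thus $\Gamma \to X$ has infinitely many fibres consisting of one point. This makes $\Gamma$ a curve and, in characteristic 0, makes the map birational. As $X$ is smooth, the map is an isomorphism.

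Therefore $\Gamma$ is the graph of a morphism $\phi : X \to Z$ with $P \in \phi(P)$ for all $P$, and the preimage of each cubic divisor $D \in Z$ consists exactly of the three points of $D$. At these infinitely many points $\phi$ agrees with its Galois conjugates, so it is defined over $K$. Its image is closed and contains a dense subset of $Z$. Hence $Z$ is a curve, and $\phi$ lifts to a morphism $f : X \to Y$ onto the normalisation of $Z$.

All but finitely many cubic divisors $D \in Z$ are smooth points of $Z$. Each of these is a $K$-point of $Y$, over which the fibre of $f$ consists of the three points of $D$. So $Y(K)$ is infinite and $f$ has degree 3.
\end{proof}

\section{Curves of genus at least 5}
\label{sec:genus5}
The two theorems of the introduction now follow quickly.

\begin{proof}[Proof of Theorem~\ref{fibres}]
The Zariski closure of the set of cubic divisors in $(\Sym^3 X)_{\bar{K}}$ has finitely many irreducible components, and the cubic divisors are dense in each. Every component is thus a point or a cubic family. Apply Proposition~\ref{morphism} to each of the families.
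\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Mordell's conjecture, the condition on $f$ in (2) says that $Y(K)$ and $Y_{\Delta(f)}(K)$ are infinite. So (2) implies (1) by Proposition~\ref{cyclicfibres}.

For the rest, take the morphisms $f_i$ of Theorem~\ref{fibres}, and discard those with only finitely many cyclic cubic fibres. All but finitely many cyclic cubic divisors are fibres of the remaining $f_i$, and each of these is as in (2) by Proposition~\ref{cyclicfibres}. This proves the last assertion. If (1) holds, then at least one $f_i$ remains, which gives (2).
\end{proof}

\section{Points of higher degree}
\label{sec:higher}
We finish by showing that the count is not special to cubic points. A point of degree $d$ is \emph{primitive} if Galois acts primitively on its $d$ conjugates, as it always does when $d$ is prime. Such points are studied by Khawaja and Siksek \cite{KhaSik}, and Dolorfino \cite{Dol} has proved an analogue of Theorem~\ref{fibres} in degree 5. The genus bound below is the first of the two terms in the bound of \cite[Theorem 1.3]{KadVog}.

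\begin{theorem}
Let $d \geq 3$ and $g > \binom{d}{2} + 1$. There are finitely many degree $d$ morphisms $f_i : X \to Y_i$ over $K$, with each $Y_i(K)$ infinite, such that all but finitely many Galois orbits of primitive points of degree $d$ are fibres of some $f_i$.
\end{theorem}
\begin{proof}
Work in $\Sym^d X$, with these orbits in place of cubic divisors. The deduction of Theorem~\ref{fibres} from Proposition~\ref{disjoint} does not depend on the degree, so only that proposition needs a new proof.

Let $D \in Z$ be such an orbit, suppose that $D_1 \in Z$ meets $D$ with $D_1 \neq D$, and let $T$ be the set of Galois conjugates of $D_1$. In the proof of Lemma~\ref{exchange}, intersect the translates of $U$ by all sums $\alpha(E_1) + \dots + \alpha(E_k)$ with $1 \leq k < d$ and $E_i \in T$. This gives $F \in Z$ such that, in each case, $F + kD \sim E_1 + \dots + E_k + G$ with $G \in Z$ disjoint from $D$. As the $E_i$ may be repeated, the space $V_k = V(F + kD) \subset \bar{K}^d$ contains a vector with support $D \setminus (E_1 \cup \dots \cup E_j)$ whenever $1 \leq j \leq k$.

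Lying in the same members of $T$ is a Galois-invariant equivalence relation on the points of $D$, with more than one class. By primitivity, its classes are single points. Put $S_1 = D \setminus D_1$. As long as $S_j$ has at least two points, some $E \in T$ contains some but not all of them, and we put $S_{j + 1} = S_j \setminus E$. We obtain a chain $S_1 \supsetneq \dots \supsetneq S_r$ ending in a single point.

If $k \geq r$, then every conjugate of $S_r$ is the support of a vector in $V_k$, so $V_k = \bar{K}^d$. If $k < r$, then $V_k$ contains vectors with supports $S_1, \dots, S_k$, and one whose support is a conjugate of $S_1$ other than $S_1$. These are linearly independent. In both cases $\dim V_k \geq k + 1$, so
$$h^0(F + (d - 1)D) \geq 1 + 2 + \dots + d = \tfrac{1}{2} d (d + 1).$$
This divisor has degree $d^2$. The right-hand side exceeds $\frac{1}{2} d^2 + 1$ as $d \geq 3$, and exceeds $d^2 + 1 - g$ as $g > \binom{d}{2} + 1$. This contradicts \eqref{clifford}.
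\end{proof}

\begin{thebibliography}{Raw24}

\bibitem[AH91]{AbrHar}
D. Abramovich and J. Harris, \emph{Abelian varieties and curves in $W_d(C)$}, Compositio Math. \textbf{78} (1991), 227--238.

\bibitem[DF93]{DebFah}
O. Debarre and R. Fahlaoui, \emph{Abelian varieties in $W_d^r(C)$ and points of bounded degree on algebraic curves}, Compositio Math. \textbf{88} (1993), 235--249.

\bibitem[DN19]{DerNaj}
M. Derickx and F. Najman, \emph{Torsion of elliptic curves over cyclic cubic fields}, Math. Comp. \textbf{88} (2019), 2443--2459.

\bibitem[Dol26]{Dol}
M. Dolorfino, \emph{The infinitude of degree five solvable points on curves}, preprint (2026), arXiv:2611.40434.

\bibitem[Fal83]{Fal83}
G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Fal94]{Fal94}
G. Faltings, \emph{The general case of S. Lang's conjecture}, Barsotti Symposium in Algebraic Geometry, Perspect. Math. \textbf{15}, Academic Press, 1994, 175--182.

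\bibitem[HS91]{HarSil}
J. Harris and J. Silverman, \emph{Bielliptic curves and symmetric products}, Proc. Amer. Math. Soc. \textbf{112} (1991), 347--356.

\bibitem[Har77]{Har}
R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics \textbf{52}, Springer, 1977.

\bibitem[KV25]{KadVog}
B. Kadets and I. Vogt, \emph{Subspace configurations and low degree points on curves}, Adv. Math. \textbf{460} (2025); arXiv:2208.01067.

\bibitem[Kan86]{Kani}
E. Kani, \emph{Bounds on the number of non-rational subfields of a function field}, Invent. Math. \textbf{85} (1986), 185--198.

\bibitem[KS25]{KhaSik}
M. Khawaja and S. Siksek, \emph{A single source theorem for primitive points on curves}, Forum Math. Sigma \textbf{13} (2025), e6.

\bibitem[Raw24]{Raw}
J. Rawson, \emph{Cyclic cubic points on higher genus curves}, arXiv:2405.13743 (2024).

\end{thebibliography}

\end{document}
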